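\documentclass[11pt,twoside]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\E{\mathsf{E}}
\def\Ex{\mathbb{E}}
\def\B{\mathsf{B}}
\def\Sid{\mathsf{Sid}}
\def\Gr{{\mathbf G}}
\def\G{\Gamma}
\def\d{\delta}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{On genuine Sidon sets in the question of Klurman and Pohoata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it \small
We prove that every finite set $A$ of real numbers, and every small subset of the prime field, contains a genuine multiplicative Sidon set or an additive $B_2[4]$--set of size $\gg |A|^{0.501}$. It also contains a genuine additive Sidon set or a multiplicative $B_2[g]$--set of size $\gg|A|^{1/2+c}$. Our method gives an inverse theorem as well: a set having no $B_2[g]$--subsets essentially larger than $\sqrt{|A|}$, with $g$ large, contains a large subset with small doubling.
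}

\section{Introduction}

A subset $S$ of an abelian group $\Gr$ is a {\it $B_2[g]$--set} if no element of $\Gr$ has more than $g$ representations as a sum of two elements of $S$, the order being disregarded. For $g=1$ these are the {\it Sidon sets}. Let $\B_g(A)$ be the largest size of a $B_2[g]$--subset of $A$, and put $\Sid(A)=\B_1(A)$. A superscript $+$ or $\times$ indicates the operation.

Koml\'os, Sulyok and Szemer\'edi \cite{KSS} proved that any finite $A\subseteq\R$ satisfies
\begin{equation}\label{f:KSS}
\Sid(A)\gg\sqrt{|A|}\,.
\end{equation}
Progressions show that this is sharp for each operation separately. Klurman and Pohoata (see \cite{JM,PZ,Sh}) asked whether one always has
\begin{equation}\label{f:KP}
\max\{\Sid^+(A),\Sid^\times(A)\}\gg|A|^{1/2+c}
\end{equation}
with an absolute $c>0$. The exponent cannot exceed $2/3$, see \cite{RNW,Sh}. Shkredov \cite{Sh} obtained \eqref{f:KP} in $\R$ and in $\F_p$ after allowing, for both operations, a large constant number of representations. For sets of integers Jing and Mudgal \cite{JM} showed that $\Sid$ can be replaced by $\B_{31}$ in both places. Neither result produces a Sidon set in either alternative. We show that each of the two alternatives can be kept exactly as in \eqref{f:KP}.

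\begin{theorem}\label{t:main}
Let $A\subseteq\F$ be a finite set, where $\F=\R$, or $\F=\F_p$ and $|A|<\sqrt p$. Then
\begin{equation}\label{f:main1}
\max\{\B_4^+(A),\Sid^\times(A)\}\gg|A|^{0.501}\,.
\end{equation}
Further, there are absolute constants $g\ge1$ and $c>0$ such that
\begin{equation}\label{f:main2}
\max\{\Sid^+(A),\B_g^\times(A)\}\gg|A|^{1/2+c}\,.
\end{equation}
\end{theorem}

The main new tool is a random selection in which two elements with a popular sum repel each other (Lemma \ref{l:repulsion}). It involves one operation only, and it gives the following inverse theorem for bound \eqref{f:KSS}. Here $\E(A)$ is the additive energy, see section \ref{sec:def}.

\begin{theorem}\label{t:inverse}
For any $\d\in(0,1]$ there is $g=O(\d^{-10})$ with the following property. Let $\Gr$ be an abelian group having at most one element of order two, and let $A\subseteq\Gr$ be a finite set with $\E(A)\le|A|^{3-\d}$. Then
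$$\B_g(A)\gg_\d|A|^{\frac12+\frac1{4g+2}}\,.$$
\end{theorem}

Clearly, $\B_g(A)\le\sqrt{2g|A+A|}$. Together with the Balog--Szemer\'edi--Gowers theorem, Theorem \ref{t:inverse} says that small doubling of a large subset is the only obstruction to improving \eqref{f:KSS} for $B_2[g]$--sets.

It matters here that we count sums. Following \cite{Sh}, let $\Sid_g(A)$ be the largest size of a {\it $B_2^\circ[g]$--subset} of $A$, that is, a subset in which every non--zero difference occurs at most $g$ times. If $A$ is a union of $n$ generic translates of $\{1,\dots,n\}$, then $\E(A)\ll|A|^{5/2}$ but $\Sid_g(A)\ll\sqrt{g|A|}$. So Theorem \ref{t:inverse} is false for $\Sid_g$, and it does not follow from the structural theorem on higher energies in \cite{Sh}.

In the last section we obtain much larger Sidon sets in the real case, and we treat the quantity $\Sid_g^\times$ as well.

\begin{theorem}\label{t:real}
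For any $\eps>0$ there are $g\ge1$ and $c>0$ such that all of the following hold for any finite $A\subseteq\R$, with implied constants depending on $\eps$.\\
$1)~$ Either $\B_g^+(A)\gg|A|^{1/2+c}$ or $\Sid^\times(A)\gg|A|^{2/3-\eps}$.\\
$2)~$ Either $\B_g^\times(A)\gg|A|^{1/2+c}$ or $\Sid^+(A)\gg|A|^{1-\eps}$.\\
$3)~$ Either $\Sid_g^\times(A)\gg|A|^{1/2+c}$ or $\Sid^+(A)\gg|A|^{2/3-\eps}$.
\end{theorem}

The exponents $2/3$ in $1)$ and $1$ in $2)$ are best possible. For $1)$ take the set of products of two primes from \cite{RNW}. It lies in a segment of length $|A|^{1+o(1)}$ and has $\Sid^\times(A)\ll|A|^{2/3}$.

We do not prove \eqref{f:KP} itself, since one of the two alternatives is always relaxed. Nor do we obtain \eqref{f:main1} with $\Sid_g^+$ in place of $\B_4^+$.

\section{Definitions}\label{sec:def}

Throughout, $\Gr$ is an abelian group with at most one element of order two, so any equation $2x=y$ has at most two solutions. This covers both the additive and the multiplicative group of $\F$. In multiplicative questions we discard zero from $A$.

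We write $r_{A+B}(x)$, $r_{A-B}(x)$, $r_{A/B}(x)$ for the number of pairs $(a,b)\in A\times B$ with sum, difference or ratio $x$. Put
$$\E_k(A)=\sum_x r_{A-A}^k(x)\,,\qquad \hat\E_k(A)=\sum_x r_{A+A}^k(x)\,,\qquad \E(A)=\E_2(A)=\hat\E_2(A)\,.$$
For $x\in\Gr^{k-1}$ let $C(x)=|A\cap(A+x_1)\cap\dots\cap(A+x_{k-1})|$. Then
\begin{equation}\label{f:hat}
\hat\E_k(A)=\sum_xC(x)C(-x)\le\sum_xC^2(x)=\E_k(A)\,.
\end{equation}
We always write $N=|A|$. For $L\ge1$ the sets of popular differences and popular sums of $A$ are
$$U_L=\{x:r_{A-A}(x)\ge N/L\}\,,\qquad W_L=\{x:r_{A+A}(x)\ge N/L\}\,.$$

The Balog--Szemer\'edi--Gowers theorem (see \cite{TV}) states that if $\E(A)\ge N^3/K$, then some $B\subseteq A$ has $|B|\gg K^{-C}N$ and $|B+B|\ll K^C|B|$, where $C$ is an absolute constant. We use the Szemer\'edi--Trotter theorem in the form proved by Lewko \cite[Theorem 1]{Lewko}: the number of incidences between $m$ points and $n$ lines in $\F^2$ is at most
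\begin{equation}\label{f:ST}
3(mn)^{2/3}+m+n+2mn/p\,,
\end{equation}
where $p=\infty$ for $\F=\R$.

The symbols $\ll$ and $\gg$ hide constants, while $\lesssim$ and $\gtrsim$ also hide fixed powers of $\log N$. We may and do assume that $N$ is large.

\section{Proof of the main result}

We begin with the standard deletion lemma, compare \cite{AE} and \cite[Lemma 3]{Sh}. We include the proof because we need the exact multiplicity.

\begin{lemma}\label{l:deletion}
Let $A\subseteq\Gr$ be a non--empty set and $k\ge2$. Then
$$\B_{k-1}(A)^{2k-1}\gg_k|A|^{2k}/\hat\E_k(A)\,.$$
In particular, $\Sid(A)^3\gg|A|^4/\E(A)$.
\end{lemma}
\begin{proof}
Put $\hat\E=\hat\E_k(A)$. Take $A_0\subseteq A$ with $|A_0|\ge N/2$ on which $x\mapsto2x$ is injective. Any $k$ different unordered representations of one sum in $A_0$ are pairwise disjoint, and at most one of them has the form $x+x$. There are at most $\hat\E$ such configurations with $2k$ elements. By the H\"older inequality, the number of those with $2k-1$ elements is at most
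$$\sum_{x\in A_0}r_{A+A}^{k-1}(2x)\le N^{1/k}\hat\E^{1-1/k}\,.$$
Keep the elements of $A_0$ independently with probability $q$, where $q^{2k-1}=N/(100\hat\E)$. The expected number of surviving configurations is at most $qN/100+q^{2-1/k}N/10\le qN/4$. Deleting one element from each, we get a $B_2[k-1]$--set of expected size at least $qN/4$.
\end{proof}

A few very popular sums are enough to make Lemma \ref{l:deletion} useless. Such sums do not force large energy, as a union of several reflections of a sparse set shows, see \cite[section 1]{JM}. The next lemma is our driving result. It allows us to truncate the function $r_{A+A}$ at a level $N/L$, at the cost of a factor depending on another parameter $M$, which can be much smaller than $L$.

\begin{lemma}\label{l:repulsion}
Let $A\subseteq\Gr$, $k\ge2$ and $L,M\ge1$. Suppose that a number $Q$ satisfies
$$\max\{|U_M|,|W_L|\}\le Q\le\frac N{4M}\,.$$
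Then
\begin{equation}\label{f:repulsion}
\B_{k-1}(A)^{2k-1}\gg_k\frac{(N/M)^{2k}}{\sum_s\min\{r_{A+A}(s),N/L\}^k+N^2\,(Q^2/|U_M|)^{k-1}}\,.
\end{equation}
\end{lemma}
\begin{proof}
Write $U=U_M$, $W=W_L$ and $m(s)=\min\{r_{A+A}(s),N/L\}$. Put $q=1/(4Q)$ and $\theta=q|U|\le1/4$. Choose a set of centres $Z\subseteq A$, taking the elements independently with probability $q$, and let
$$A'=\{a\in A~:~(a-U)\cap Z\ne\emptyset\,,~(W-a)\cap Z=\emptyset\}\,.$$
Thus we keep $a$ if it has a popular difference with some centre and a popular sum with no centre.

First we estimate the size of $A'$. A pair $(a,z)$ is determined by $a-z$ and $a+z$ up to two possibilities. Hence the number of pairs $(a,z)\in A^2$ with $a-z\in U$ and $a+z\notin W$ is at least
$$|U|N/M-2|U||W|\ge|U|N/(2M)\,.$$
For such a pair, the probability that $z$ is the only centre in $(a-U)\cup(W-a)$ is at least $q(1-2Qq)=q/2$. This event implies $a\in A'$, and for a fixed $a$ these events are disjoint. Therefore
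\begin{equation}\label{f:size}
\Ex|A'|\ge\theta N/(4M)\,.
\end{equation}

Now fix $s\in\Gr$. For $z,z'\in A$ let $w_s(z,z')$ be the number of pairs $(a,b)\in A^2$ such that
$$a+b=s\,,\qquad u:=a-z\in U\,,\qquad u':=b-z'\in U\,,\qquad b+z\notin W\,.$$
By the definition of $A'$ we have
$$r_{A'+A'}(s)\le Y_s:=\sum_{z,z'\in Z}w_s(z,z')\,.$$
The key estimate is
\begin{equation}\label{f:key}
\sum_{z,z'\in A}w_s(z,z')\le|U|^2m(s)\,.
\end{equation}
To see it, fix $u$ and $u'$. Then either of the pairs $(a,b)$ and $(b,z)$ determines all the variables. The first is a representation of $s$, which gives at most $r_{A+A}(s)$ possibilities. The second is a representation of $s-u\notin W$, which gives at most $N/L$.

Further, $z$ and $u$ determine $(a,b)$, and so do $z'$ and $u'$. If $z=z'$, then $2z=s-u-u'$. It follows that
\begin{equation}\label{f:w}
w_s(z,z')\le|U|\,,\quad \sum_{z}w_s(z,z')\le|U|^2\,,\quad\sum_{z'}w_s(z,z')\le|U|^2\,,\quad\sum_zw_s(z,z)\le2|U|^2\,.
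\end{equation}
Put $\nu_s=q\sum_zw_s(z,z)$. Then
$$\Ex Y_s\le\theta^2m(s)+\nu_s\,,\qquad\nu_s\le|U|\,,\qquad\sum_s\nu_s\le qN|U|^2=4Q\theta^2N\le\theta^2N^2\,.$$
If $T\subseteq A$ and $|T|\le2k$, then \eqref{f:w} gives
$$\Ex(Y_s\,|\,T\subseteq Z)\le\Ex Y_s+2|T|\,q|U|^2+|T|^2|U|\ll_k\theta^2m(s)+|U|\,.$$
Expand $Y_s^k$ and sum over the $k$ pairs of centres one at a time, taking $T$ to be the union of the preceding pairs. We get
$$\Ex Y_s^k\ll_k(\theta^2m(s)+\nu_s)(\theta^2m(s)+|U|)^{k-1}\ll_k\theta^{2k}m^k(s)+(\theta^2m(s)+\nu_s)|U|^{k-1}\,.$$
Since $\sum_sm(s)\le N^2$ and $|U|=16\theta^2Q^2/|U|$, summation over $s$ yields
\begin{equation}\label{f:moment}
\Ex\,\hat\E_k(A')\ll_k\theta^{2k}\Big(\sum_sm^k(s)+N^2(Q^2/|U|)^{k-1}\Big)\,.
\end{equation}
By convexity $\Ex|A'|^{2k}\ge(\Ex|A'|)^{2k}$. So there is a non--empty $A'$ with
$$|A'|^{2k}/\hat\E_k(A')\ge(\Ex|A'|)^{2k}/\Ex\,\hat\E_k(A')\,.$$
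When we insert \eqref{f:size} and \eqref{f:moment}, the parameter $\theta$ cancels. Lemma \ref{l:deletion}, applied to $A'$, completes the proof.
\end{proof}

To derive the inverse theorem it suffices to find a scale at which the sets $U_M$ do not grow too fast.

\begin{proof}[Proof of Theorem \ref{t:inverse}]
First we show that for any $L\ge1$
\begin{equation}\label{f:WU}
|W_L|\le2L^2|U_{2L^2}|\,.
\end{equation}
Put $A_s=A\cap(s-A)$. By the Cauchy--Schwarz inequality, $\sum_{s,s'\in W_L}|A_s\cap A_{s'}|\ge|W_L|^2N/L^2$. Hence at least $|W_L|^2/(2L^2)$ pairs $(s,s')$ satisfy
$$r_{A-A}(s-s')\ge|A_s\cap A_{s'}|\ge N/(2L^2)\,.$$
Each difference comes from at most $|W_L|$ pairs, and \eqref{f:WU} follows.

Let $J$ be the least integer with $(3/4)^J<\d/2$. For $0\le j\le J$ put $\eta_j=10^{j-J-2}\d$ and $M_j=N^{\eta_j}$, and write $|U_{M_j}|=N^{1-\alpha_j}$. We have $\alpha_0\le1$ because $0\in U_{M_0}$. Also $|U_{M_j}|\le M_j^2\E(A)/N^2$, so $\alpha_j\ge\d-2\eta_j\ge\d/2$ for all $j$. By the choice of $J$ there is $j<J$ with $\alpha_{j+1}\ge3\alpha_j/4$. Note that $\eta_j\le\d/1000$.

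Take $M=M_j$, $L=M^4$ and $Q=M^9|U_{M_{j+1}}|$. By \eqref{f:WU} we have $Q\ge\max\{|U_M|,|W_L|\}$. Further,
$$Q\le N^{1-\d/2+9\eta_j}\le\frac N{4M}\,,\qquad \frac{Q^2}{|U_M|}=N^{1+\alpha_j-2\alpha_{j+1}+18\eta_j}\le N^{1-\d/4+18\eta_j}\le\frac NL\,.$$
So Lemma \ref{l:repulsion} applies, and the denominator in \eqref{f:repulsion} is at most $2N^2(N/L)^{k-1}$. With $k=\lceil1/\eta_0\rceil$ we obtain
$$\B_{k-1}(A)^{2k-1}\gg_kN^{k-1}M^{2k-4}\ge N^{k-1}M^k\ge N^k\,.$$
Finally, $10^J\le(4/3)^{9J}\ll\d^{-9}$, and hence $g=k-1\ll\d^{-10}$.
\end{proof}

For \eqref{f:main1} we replace this pigeonholing by an explicit bound on the popular sets. The idea of translating the pencil of lines through the origin is due to Elekes and Ruzsa \cite{ER}. Here it is applied along a sparse graph.

\begin{proposition}\label{p:popular}
Let $A\subseteq\F\setminus\{0\}$ with $N<\sqrt p$, and put $X=N^{0.001}$. Suppose that $\Sid^\times(A)\le N^{1/2}X$. Then for $1\le L\le N^{3/20}$ one has
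\begin{equation}\label{f:popular}
|U_L|,\,|W_L|\lesssim N^{1/2}L^3X^3+N^{1/4}L^6X^{9/2}\,,
\end{equation}
and for either choice of the sign
\begin{equation}\label{f:truncated}
\sum_x\min\{r_{A\pm A}(x),N/L\}^5\lesssim N^{11/2}X^3L^{-2}+N^{5.41}\,.
\end{equation}
\end{proposition}
\begin{proof}
We treat $D=W_L$ and assume that $D\ne\emptyset$. For $D=U_L$ replace $d-a$ by $d+a$ and $v-P$ by $v+P$ below.

For $a\in A$ let $w(a)$ be the proportion of $d\in D$ with $d-a\in A$. Then $\sum_aw(a)\ge N/L$. By the dyadic pigeonhole principle there are $\omega\in(0,1]$ and $B\subseteq A$ such that $w\ge\omega$ on $B$ and $n:=\omega|B|\gtrsim N/L$.

Put $f(\rho)=\omega^2r_{B/B}(\rho)$. Then $f\le n$ and $\sum_\rho f(\rho)=n^2$. Lemma \ref{l:deletion}, applied to $B$, gives
$$\sum_\rho f^2(\rho)=\omega^4\E^\times(B)\gg n^4N^{-3/2}X^{-3}\,.$$
Hence there are a number $t$ with $n^2N^{-3/2}X^{-3}\ll t\le n$ and a set $R$ on which $f\ge t$, such that $|R|t^2\gtrsim n^4N^{-3/2}X^{-3}$. Consequently $t\ge12$ and
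\begin{equation}\label{f:Rt}
|R|t\gtrsim\frac{N^{3/2}}{L^3X^3}\ge N^{1.04}\,,\qquad|R|t^2\gtrsim\frac{N^{5/2}}{L^4X^3}\,,\qquad|R|t^3\gtrsim\frac{N^3}{L^6X^6}\ge N^{2.09}\,.
\end{equation}

For $\rho\in R$ and $v\in D^2$ let $\ell(\rho,v)$ be the line of slope $\rho$ through $v$. If $P=(b,\rho b)\in B^2$, then $v-P\in\ell(\rho,v)$. This point belongs to $A^2$ for at least $\omega^2|D|^2$ values of $v$. Thus
$$\sum_{\rho\in R}\sum_{v\in D^2}|\ell(\rho,v)\cap A^2|\ge|R|t|D|^2\,.$$
The summands smaller than $t/2$ contribute at most half of the right--hand side. Let $\mathcal L_h$ be the set of lines containing at least $h$ points of $A^2$. Different pairs $(\rho,v)$ give different incidences between $D^2$ and lines. Hence for some $h\in[t/2,N]$ the number $I_h$ of incidences between $D^2$ and $\mathcal L_h$ satisfies $hI_h\gtrsim|R|t|D|^2$.

Since $6\le h\le N$ and $N^2<p$, bound \eqref{f:ST} for the points $A^2$ gives $|\mathcal L_h|\ll N^4/h^3$. A second application of \eqref{f:ST}, now for the points $D^2$, yields
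$$|R|t|D|^2\lesssim\frac{N^4}{t^2}+\frac{|D|^{4/3}N^{8/3}}t+N|D|^2+\frac{N^2|D|^2}{t^2}\,.$$
By \eqref{f:Rt} the last two terms are negligible compared with the left--hand side. Therefore
$$|D|^2\lesssim\frac{N^4}{|R|t^3}\lesssim NL^6X^6\qquad\mbox{or}\qquad|D|^{2/3}\lesssim\frac{N^{8/3}}{|R|t^2}\lesssim N^{1/6}L^4X^3\,.$$
This proves \eqref{f:popular}.

In \eqref{f:truncated}, the elements $x$ with at most $2N^{17/20}$ representations contribute $O(N^{5.4})$. Split the others dyadically according to the size $N/L_1$ of the minimum, where $L\le L_1\le N^{3/20}$. By \eqref{f:popular} each class contributes
$$\lesssim N^{11/2}X^3L_1^{-2}+N^{21/4}L_1X^{9/2}\le N^{11/2}X^3L^{-2}+N^{5.41}\,.\qedhere$$
\end{proof}

We can now obtain the first bound of Theorem \ref{t:main}.

\begin{proof}[Proof of \eqref{f:main1}]
Put $X=N^{0.001}$ and suppose that both $\B_4^+(A)$ and $\Sid^\times(A)$ are at most $N^{1/2}X$. By \eqref{f:hat} and Lemma \ref{l:deletion},
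$$\E_5^+(A)\ge\hat\E_5^+(A)\gg N^{11/2}X^{-9}\,.$$
Let $M=X^7$. By \eqref{f:truncated} the differences outside $U_M$ contribute $\lesssim N^{11/2}X^{-11}$ to $\E_5^+(A)$. Hence $|U_M|\gg N^{1/2}X^{-9}$.

Take $L=X^{42}$ and $Q=N^{1/2}X^{130}$. By \eqref{f:popular} the hypothesis of Lemma \ref{l:repulsion} holds. For $k=5$ the two terms in the denominator of \eqref{f:repulsion} satisfy
$$\sum_s\min\{r_{A+A}(s),N/L\}^5\lesssim N^{11/2}X^{-81}=N^{5.419}\,,\qquad N^2\Big(\frac{Q^2}{|U_M|}\Big)^4\ll N^4X^{1076}=N^{5.076}\,.$$
Therefore
$$\B_4^+(A)^9\gtrsim N^{10}X^{-70}\cdot N^{-11/2}X^{81}=N^{9/2}X^{11}\,.$$
For large $N$ this contradicts $\B_4^+(A)^9\le N^{9/2}X^9$.
\end{proof}

For the second bound, Theorem \ref{t:inverse} reduces the question to sets with few products. For these we use Elekes's lines \cite{Elekes} and a version of the third energy argument of Schoen and Shkredov \cite{SS}.

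\begin{proof}[Proof of \eqref{f:main2}]
Let $\d>0$ be a small absolute constant. Write $x\preceq y$ or $y\succeq x$ if $x\le N^{O(\d)}y$, with an absolute constant in the exponent. If $\E^\times(A)\le N^{3-\d}$, then we are done by Theorem \ref{t:inverse}. Otherwise the Balog--Szemer\'edi--Gowers theorem gives $B\subseteq A$ with $|B|\succeq N$ and $|BB|\preceq N$. We claim that for any finite $Y\subseteq\F$
\begin{equation}\label{f:control}
\sum_xr_{B+Y}^3(x)\preceq N|Y|^2\,.
\end{equation}
Let $S=\{x:r_{B+Y}(x)\ge t\}$, where $1\le t\le\min\{N,|Y|\}$. The points $(u,x)\in BB\times S$ and the lines $x=u/b+y$, with $b\in B$ and $y\in Y$, have at least $t|B||S|$ incidences. By \eqref{f:ST} and $p>N^2$,
$$t|S|\preceq N^{1/3}(|S||Y|)^{2/3}+|Y|+|S|(1+|Y|/N)\,.$$
If one of the first two terms dominates, then $t^3|S|\preceq N|Y|^2$. Otherwise $t\preceq1+|Y|/N$, so $t^2\preceq|Y|$, and the same bound follows from $t|S|\le N|Y|$. Summing over dyadic $t$, we obtain \eqref{f:control}. In particular, $\E_3^+(B)\preceq N^3$.

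Suppose that $\Sid^+(A)\le N^{1/2+\d}$, and let $B'\subseteq B$ be any set with $|B'|\succeq N$. By Lemma \ref{l:deletion} we have $\E^+(B')\succeq N^{5/2}$. At least half of this energy comes from differences with at least $\E^+(B')/(2N^2)\succeq N^{1/2}$ representations. By the Cauchy--Schwarz inequality, the number of pairs in $B'\times B'$ with such a difference is at least $\E^+(B')^2/(4\E_3^+(B'))\succeq N^2$.

Apply this to $B$ first. In the resulting graph $\succeq N$ vertices have degree $\succeq N$, and we apply it again to the neighbourhood of each of them. We obtain a set $D=-D$ on which $r_{B-B}\succeq N^{1/2}$, together with $\succeq N^3$ triples $(a,b,b')\in B^3$ such that $a-b$, $a-b'$ and $b-b'$ lie in $D$. Note that $|D|\preceq N^{3/2}$.

The number of pairs of triples in $B^3$ with the same value of $(a-b,a-b')$ equals $\E_3^+(B)\preceq N^3$. So our triples give $\succeq N^3$ different values. Using the Cauchy--Schwarz inequality and \eqref{f:control}, we get
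\begin{align*}
N^3&\preceq|\{(d,d')\in D^2:d-d'\in D\}|\preceq N^{-1/2}\sum_xr_{B-B}(x)r_{D-D}(x)\\
&=N^{-1/2}\sum_xr_{B+D}^2(x)\preceq N^{-1/2}\big(N|D|\cdot N|D|^2\big)^{1/2}\preceq N^{11/4}\,.
\end{align*}
This is impossible for small $\d$, and Theorem \ref{t:main} is proved.
\end{proof}

\section{On the real case and $B_2^\circ[g]$--sets}

In this section we prove Theorem \ref{t:real}. We need the following known results.

\begin{enumerate}
\item[(a)] Solymosi \cite{Solymosi}. If $B\subset\R_{>0}$ and $|B|\ge2$, then $\E^\times(B)\ll|B+B|^2\log|B|$.

\item[(b)] Gowers, Green, Manners and Tao \cite{GGMT,GMT}, written multiplicatively. If $H\subset\R_{>0}$ and $|HH|\le K|H|$ with $K\ge2$, then at least $K^{-O(1)}|H|$ elements of $H$ lie in one coset of a group $\G\le\R_{>0}$ of rank $O(\log K)$.

\item[(c)] Amoroso and Viada \cite[Theorem 6.2]{AV}. Let $\G\le\R^*$ have rank $r$ and let $\alpha_1,\dots,\alpha_m\ne0$. The equation $\alpha_1\gamma_1+\dots+\alpha_m\gamma_m=1$ has at most $\exp(O_m(r+1))$ solutions in $\G^m$ with no vanishing subsum.

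\item[(d)] Shkredov \cite[Lemma 3 and Theorem 4]{Sh}, with the parameters $1/2-\d$ and $\d$. For any $\d\in(0,1/4]$ there are $g$ and $c>0$ such that the following holds for $A\subset\R_{>0}$. Either $\Sid_g^\times(A)\gg_\d N^{1/2+c}$, or there are $H,Z\subset\R_{>0}$ with
$$|HH|\ll N^\d|H|\,,\qquad|Z|\le N^{1/2+O(\d)}\,,\qquad|A\cap HZ|\gg N^{1-\d}\,.$$
\end{enumerate}

The next lemma adapts Chang's moment argument \cite{Chang} to sets that lie in many cosets of a group.

\begin{lemma}\label{l:cosets}
Let $B\subset\R_{>0}$ be covered by $n$ cosets of a multiplicative group of rank $r$, and let $J\ge4$ be even. Then
$$\E^+(B)\ll_J|B|^2+|B|\,n^{2+\frac2{J-2}}\exp(O_J(r+1))\,.$$
\end{lemma}
\begin{proof}
Let $T_j$ be the number of solutions to $x_1+\dots+x_j=0$ in $B\cup(-B)$. Then $T_1=0$ and $T_2=b:=2|B|$. Define $\Lambda>0$ by $T_J=b\Lambda^{J-2}$. The number $T_j$ is the $j$th moment of the Fourier transform of $B\cup(-B)$, which is real. So the H\"older inequality gives $T_j\le b\Lambda^{j-2}$ for $2\le j\le J$.

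It follows that at most
$$2^J\max_{2\le j\le J-2}T_jT_{J-j}\le2^Jb^2\Lambda^{J-4}$$
solutions of length $J$ have a vanishing proper subsum. To count the others, fix $x_J$ and the cosets of $x_1,\dots,x_{J-1}$, and apply (c). We get
$$b\Lambda^{J-2}\le2^Jb^2\Lambda^{J-4}+b(2n)^{J-1}\exp(O_J(r+1))\,.$$
Hence $\Lambda^2\ll_Jb+n^{2+2/(J-2)}\exp(O_J(r+1))$. It remains to note that $\E^+(B)\le T_4\le b\Lambda^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:real}]
Passing to the positive part of $A$ or of $-A$, we assume that $A\subset\R_{>0}$. Let $\d$ be sufficiently small in terms of $\eps$. In each part we suppose that the first alternative fails.

$1)$ By Theorem \ref{t:inverse} we have $\E^+(A)>N^{3-\d}$. Hence there is $B\subseteq A$ with $|B|\ge N^{1-O(\d)}$ and $|B+B|\le N^{1+O(\d)}$. By (a) we get $\E^\times(B)\le N^{2+O(\d)}$, and Lemma \ref{l:deletion} gives $\Sid^\times(B)\ge N^{2/3-O(\d)}$.

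$2)$ In the same way, using (b) as well, we find $B\subseteq A$ with $|B|\ge N^{1-O(\d)}$ lying in a coset of a group of rank $O(\d\log N)$. Consider a non--trivial solution to $a+b=a'+b'$ in $B$. It involves at least three different elements, and no subsum on the left of
$$a'/a+b'/a-b/a=1$$
vanishes. By (c) there are at most $|B|N^{O(\d)}$ such solutions. Take a random subset of $B$ of a suitable density $N^{-O(\d)}$ and delete one element from each surviving solution. This leaves an additive Sidon set of size $N^{1-O(\d)}$.

$3)$ Fix an even $J\ge4+1/\eps$ before choosing $\d$. Take $H$ and $Z$ from (d). By (b) there is $H'\subseteq H$ with $|H'|\ge N^{-O(\d)}|H|$ lying in a coset of a group $\G$ of rank $O(\d\log N)$. Then $H$ meets at most $|HH'|/|H'|\le N^{O(\d)}$ cosets of $\G$. So the set $B=A\cap HZ$, which has size $\gg N^{1-\d}$, is covered by $N^{1/2+O(\d)}$ cosets. Lemma \ref{l:cosets} gives
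$$\E^+(B)\ll_JN^{2+\frac1{J-2}+O_J(\d)}\,,$$
and by Lemma \ref{l:deletion} we obtain $\Sid^+(B)\gg N^{2/3-\eps}$.

To finish, take the largest of the three values of $g$ and the smallest of the three values of $c$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AE} N. Alon, P. Erd\H{o}s, {\it An application of graph theory to additive number theory,} European J. Combin. 6 (1985), 201--203.
\bibitem{AV} F. Amoroso, E. Viada, {\it Small points on subvarieties of a torus,} Duke Math. J. 150 (2009), 407--442.
\bibitem{Chang} M.-C. Chang, {\it Sum and product of different sets,} Contrib. Discrete Math. 1 (2006).
\bibitem{Elekes} G. Elekes, {\it On the number of sums and products,} Acta Arith. 81 (1997), 365--367.
\bibitem{ER} G. Elekes, I.Z. Ruzsa, {\it Few sums, many products,} Studia Sci. Math. Hungar. 40 (2003), 301--308.
\bibitem{GGMT} W.T. Gowers, B. Green, F. Manners, T. Tao, {\it On a conjecture of Marton,} Ann. of Math. 201 (2025), 515--549.
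\bibitem{GMT} B. Green, F. Manners, T. Tao, {\it Sumsets and entropy revisited,} Random Structures Algorithms 66 (2025).
\bibitem{JM} Y. Jing, A. Mudgal, {\it Finding large additive and multiplicative Sidon sets in sets of integers,} arXiv:2203.13174.
\bibitem{KSS} J. Koml\'os, M. Sulyok, E. Szemer\'edi, {\it Linear problems in combinatorial number theory,} Acta Math. Acad. Sci. Hungar. 26 (1975), 113--121.
\bibitem{Lewko} M. Lewko, {\it A Szemer\'edi--Trotter theorem in arbitrary fields,} arXiv:2609.27023.
\bibitem{PZ} J. Pach, D. Zakharov, {\it Ruzsa's problem on bi--Sidon sets,} arXiv:2409.03128.
\bibitem{RNW} O. Roche--Newton, A. Warren, {\it Additive and multiplicative Sidon sets,} arXiv:2103.13066.
\bibitem{SS} T. Schoen, I.D. Shkredov, {\it On sumsets of convex sets,} Combin. Probab. Comput. 20 (2011), 793--798.
\bibitem{Sh} I.D. Shkredov, {\it On an application of higher energies to Sidon sets,} arXiv preprint, March 2021.
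\bibitem{Solymosi} J. Solymosi, {\it Bounding multiplicative energy by the sumset,} Adv. Math. 222 (2009), 402--408.
\bibitem{TV} T. Tao, V. Vu, {\it Additive Combinatorics,} Cambridge University Press, 2006.
\end{thebibliography}

\end{document}
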